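\documentclass{amsart}
\usepackage{amssymb, amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{thm*}{Theorem}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Four}{{\mathcal F}}
\newcommand{\ch}{{\mathrm{ch}}}

\title{K\"unneth projectors of abelian varieties with integral and torsion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K\"unneth projectors of a complex abelian variety $A$ are algebraic modulo a prime $p$ if and only if the integral Hodge conjecture for one-cycles on $\hat A\times A$ holds at $p$. They are algebraic with integral coefficients if and only if $A$ is a direct factor of a product of Jacobians. Combined with a theorem of Engel, de Gaay Fortman and Schreieder, this shows that the standard conjecture of K\"unneth type with torsion coefficients fails for abelian varieties, which settles a question of Venkatesh and Suh. For a very general principally polarized abelian variety of dimension at least five, we determine all sums of K\"unneth projectors that are algebraic modulo two. We also show that the summand $h^1(A)$ of the \'etale motive of $A$ need not lift to the integral Chow motive, as Kahn suspected.
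\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective complex variety. The standard conjecture of K\"unneth type asserts that the projectors
$$\pi^i: H^*(X,\Q)\longrightarrow H^i(X,\Q)\subset H^*(X,\Q)$$
are induced by algebraic cycles on $X\times X$ with rational coefficients. For an abelian variety $A$ this is classical (\cite{Kleiman}), and the projectors even lift to a canonical decomposition $h(A)=\bigoplus h^i(A)$ of the rational Chow motive (\cite{DM}).

Venkatesh asked whether the conjecture holds with coefficients in $\F_p$. Suh \cite{Suh} found counterexamples by means of the Bockstein homomorphism. He left open whether the conjecture can fail when the integral cohomology is torsion-free, and in particular for abelian varieties. For those he bounded the primes at which it might fail, and he proved it for Jacobians at all primes.

The problem has a counterpart for motives. Kahn \cite{Kahn} proved that the decomposition of $h(A)$ exists integrally if Chow groups are replaced with \'etale motivic (that is, Lichtenbaum) cohomology. He doubted that the resulting functor $h^1$ lifts to integral Chow motives, but had no counterexample.

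The aim of this article is to determine for which abelian varieties and which primes the K\"unneth projectors are algebraic. We call an integral cohomology class \emph{algebraic modulo $p$} if it is congruent modulo $p$ to the class of a cycle. We call it \emph{$p$-algebraic} if some multiple of it by an integer prime to $p$ is the class of a cycle.

\begin{thm*}[{Theorem~\ref{thm: main} and Corollary~\ref{cor: integral}}]
For a complex abelian variety $A$ and a prime $p$, the following are equivalent.
\begin{enumerate}
\item All K\"unneth projectors of $A$ are algebraic modulo $p$.
\item Some cycle on $A\times A$ acts as the identity on $H^1(A,\F_p)$ and as zero on $H^k(A,\F_p)$ for $2\leq k\leq p$.
\item Every Hodge class in $H_2(\hat A\times A,\Z)$ is $p$-algebraic.
\end{enumerate}
Moreover, the K\"unneth projectors are algebraic with integral coefficients if and only if $A$ is a direct factor of a product of Jacobians.
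\end{thm*}

Beckmann and de Gaay Fortman \cite{BdGF} related the integral Hodge conjecture for one-cycles to the integrality of the Fourier transform, building on work of Moonen and Polishchuk \cite{MP}. Voisin \cite{Voisin22} related it to direct factors of products of Jacobians. The implication from (3) to (1) is essentially contained in \cite{BdGF}. The new point is that (2) implies (3). To prove it, we lift a correspondence to $K$-theory, compose it with the Poincar\'e bundle and take a Chern class of the result. The model for this construction is Mattuck's computation of the Chern classes of Picard bundles \cite{Mattuck}.

Engel, de Gaay Fortman and Schreieder \cite{EGS, EGS2} have shown that the integral Hodge conjecture for one-cycles fails for abelian varieties. With their results, we obtain the following.

\begin{thm*}[{Corollary~\ref{cor: failure} and Theorem~\ref{thm: all sums}}]
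Let $A$ be a very general principally polarized abelian variety of dimension $g$.
\begin{enumerate}
\item The projector $\pi^1$ is not algebraic modulo $2$ if $g\geq4$, and not algebraic modulo $3$ if $g\geq 6$.
\item If $g\geq5$, then $\sum a_i\pi^i$ is algebraic modulo $2$ if and only if $a_1\equiv a_2\equiv\cdots\equiv a_{2g-1}\pmod 2$.
\end{enumerate}
\end{thm*}

In particular, $A$ has no integral Chow--K\"unneth decomposition for $g\geq4$. This bound on $g$ is sharp, since principally polarized abelian varieties of smaller dimension are products of Jacobians. For $g=4$, we show that $\pi^i$ is not algebraic modulo $2$ for $i\neq0,4,8$, but we do not decide the case of $\pi^4$.

The article is organized as follows. Section~\ref{section: preliminaries} collects what we need about Fourier transforms. In Section~\ref{section: one-cycles}, we attach a one-cycle to every self-correspondence, and in Section~\ref{section: projectors} we deduce the first theorem. Section~\ref{section: very general} treats very general abelian varieties. In Section~\ref{section: revisited}, we turn to Kahn's question and show that the Albanese map on zero-cycles has no functorial splitting in general.

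\vspace{12pt}
\emph{Convention.}
Varieties are defined over $\C$. Cycles and cohomology have integral coefficients unless otherwise indicated, and Tate twists are omitted. A class $\alpha\in H^*(X\times Y,\Q)$ is identified with the operator
$$H^*(X,\Q)\longrightarrow H^*(Y,\Q),\qquad x\mapsto pr_{Y*}(pr_X^*x\cup\alpha),$$
and ${}^t\alpha$ denotes the corresponding class on $Y\times X$. A \emph{self-correspondence} of $X$ is a cycle of dimension $\dim X$ on $X\times X$. It preserves degrees in cohomology.

\section{Preliminaries: Fourier transforms}\label{section: preliminaries}

Let $A$ be an abelian variety of dimension $g\geq1$. Its cohomology ring is the exterior algebra on $H^1(A)$. Hence the projectors $\pi^i$ are integral classes on $A\times A$. They satisfy ${}^t\pi^i=\pi^{2g-i}$. The projectors $\pi^0$ and $\pi^{2g}$ are the classes of $0\times A$ and $A\times 0$.

\begin{lem}\label{lem: divided powers}
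Let $x,y\in H^*(A)$ be sums of classes of positive even degree. Then $x^n/n!$ is integral for all $n$. If $x\equiv y\pmod p$, then $\exp(x)\equiv\exp(y)\pmod p$.
\end{lem}

\begin{proof}
Expanding $x$ in a monomial basis, we write it as a sum of commuting integral classes $x_\nu$ of square zero. Then $x^n/n!$ is the $n$-th elementary symmetric function of the $x_\nu$. If $y=x+pz$, then $\exp(y)=\exp(x)\sum_n p^nz^n/n!$, and the last sum is congruent to $1$.
\end{proof}

By a \emph{Chern character} on $X$ we mean a class $\ch(\xi)$ with $\xi\in K_0(X)$, the Grothendieck group of algebraic vector bundles. The Chern classes of $\xi$ are classes of integral cycles. They are given by
\begin{equation}\label{Newton}
c(\xi)=\exp\Big(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,\ch_k(\xi)\Big).
\end{equation}
For a cycle $Z=\sum n_\nu Z_\nu$ of pure dimension, put $\mathcal O_Z:=\sum n_\nu[\mathcal O_{Z_\nu}]\in K_0(X)$. Then
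\begin{equation}\label{leading term}
\ch(\mathcal O_Z)=[Z]+(\text{terms of higher degree}).
\end{equation}
Abelian varieties have trivial tangent bundles. Thus the Grothendieck--Riemann--Roch theorem shows that a composition of Chern characters, viewed as operators between cohomology groups of abelian varieties, is again a Chern character. For these facts, see \cite[Chapters 3 and 15]{Fulton}.

Let $\ell\in H^1(\hat A)\otimes H^1(A)$ be the first Chern class of the Poincar\'e bundle on $\hat A\times A$. The Fourier transform is the operator
$$\Four:=\exp(\ell): H^*(\hat A)\longrightarrow H^*(A).$$
It restricts to isomorphisms of integral Hodge structures $H^{2g-i}(\hat A)\cong H^i(A)$, and its inverse is $(-1)^g\exp(-{}^t\ell)$ (\cite{Mukai, Beauville}). In particular, both $\Four$ and $\Four^{-1}$ are Chern characters. Comparing K\"unneth components, we have
\begin{equation}\label{components}
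\pi^i\circ\Four=\frac{\ell^i}{i!},\qquad \Four^{-1}\circ\pi^i=\pm\frac{{}^t\ell^{\,2g-i}}{(2g-i)!}.
\end{equation}
We shall pay special attention to the class
$$\rho:=\frac{\ell^{2g-1}}{(2g-1)!}\in H^{2g-1}(\hat A)\otimes H^{2g-1}(A)\subset H_2(\hat A\times A).$$
As an operator, it is an isomorphism $H^1(\hat A)\to H^{2g-1}(A)=H_1(A)$.

Suppose that $\theta\in H^2(A)$ is a principal polarization. The \emph{minimal class} is $\gamma:=\theta^{g-1}/(g-1)!$. By Poincar\'e's formula, it is algebraic if $(A,\theta)$ is a product of Jacobians. Let $m:A\times A\to A$ be the addition. We recall the classical formula
\begin{equation}\label{first projector}
\pi^1=\pm\, pr_1^*\gamma\cup(m^*\theta-pr_1^*\theta-pr_2^*\theta).
\end{equation}
To check it, choose a basis of $H^1(A)$ in which $\theta=\sum x_iy_i$. The last factor is $\sum(x_i\otimes y_i-y_i\otimes x_i)$, and the $x_i,y_i$ form a symplectic basis for the form $(u,v)\mapsto\int uv\gamma$.

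\section{One-cycles attached to correspondences}\label{section: one-cycles}

The Chern character of $\mathcal O_Z$ involves terms that the class of $Z$ does not control. The next proposition extracts from $\mathcal O_Z$ a one-cycle whose class does not depend on them.

\begin{prop}\label{prop: one-cycle}
Let $Z$ be a self-correspondence of $A$, and let $u_k$ be its action on $H^k(A)$. Put
$$w_k:=(1\otimes u_k)\Big(\frac{\ell^k}{k!}\Big)\in H^k(\hat A)\otimes H^k(A).$$
Let $\sigma(Z)\in H^{2g-1}(\hat A)\otimes H^{2g-1}(A)$ be the component of degree $4g-2$ of
$$\exp\Big(\sum_{k\geq1}(-1)^{k-1}(k-1)!\,w_k\Big).$$
Then $\sigma(Z)$ is the class of an integral one-cycle on $\hat A\times A$.
\end{prop}

\begin{proof}
Let $u$ be the operator $\ch(\mathcal O_Z)$ on $H^*(A,\Q)$. By (\ref{leading term}), for $x\in H^k(A,\Q)$ we have
\begin{equation}\label{triangular}
u(x)\in u_k(x)+\bigoplus_{j>k}H^j(A,\Q).
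\end{equation}
Since $u$ and $\Four$ are Chern characters, there is $\xi\in K_0(\hat A\times A)$ with
$$\ch(\xi)=u\circ\Four=(1\otimes u)(\exp\ell).$$

Consider the graded subrings
$$T:=\bigoplus_{j\geq k}H^k(\hat A,\Q)\otimes H^j(A,\Q),\qquad D:=\bigoplus_k H^k(\hat A,\Q)\otimes H^k(A,\Q)$$
of $H^*(\hat A\times A,\Q)$. The summands with $j>k$ form an ideal of $T$, so the projection $d:T\to D$ is a homomorphism of graded rings. By (\ref{triangular}), the class $\ch_k(\xi)$ lies in $T$ and $d(\ch_k(\xi))=w_k$. It now follows from (\ref{Newton}) that $c:=c_{2g-1}(\xi)$ lies in $T$ and that $d(c)=\sigma(Z)$.

In degree $4g-2$, the ring $T$ has only the two summands $(k,j)=(2g-1,2g-1)$ and $(2g-2,2g)$. The component of $c$ in the second is $q_*c\times[0]$, where $q:\hat A\times A\to\hat A$ is the projection. Therefore
$$\sigma(Z)=c-q_*c\times[0].$$
Since $c$ is the class of an integral one-cycle, so is $\sigma(Z)$.
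\end{proof}

\begin{cor}\label{cor: rho}
Suppose a self-correspondence $Z$ acts as the identity on $H^1(A,\F_p)$ and as zero on $H^k(A,\F_p)$ for $2\leq k\leq p$. Then $\rho$ is $p$-algebraic.
\end{cor}

\begin{proof}
The classes $w_k$ are integral. By assumption, $w_1\equiv\ell$ and $w_2\equiv\cdots\equiv w_p\equiv0$ modulo $p$. For $k>p$, the coefficient $(k-1)!$ is divisible by $p$. Hence
$$\sum_{k\geq1}(-1)^{k-1}(k-1)!\,w_k\equiv\ell\pmod p,$$
and Lemma~\ref{lem: divided powers}, applied on $\hat A\times A$, gives $\sigma(Z)\equiv\rho\pmod p$.

Both $\sigma(Z)$ and $\rho$ are morphisms of integral Hodge structures $H^1(\hat A)\to H_1(A)$, and $\rho$ is an isomorphism. Thus $\sigma(Z)=\phi_*\circ\rho$ for an endomorphism $\phi$ of $A$. This endomorphism acts as the identity on $H_1(A,\F_p)$, so it is an isogeny of some degree $n$ prime to $p$. Choose an endomorphism $\phi'$ with $\phi'\phi=n$. Then $n\rho=(1\times\phi')_*\sigma(Z)$, which is algebraic by Proposition~\ref{prop: one-cycle}.
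\end{proof}

\section{K\"unneth projectors modulo $p$}\label{section: projectors}

For $n=1$, the following lemma is proved in \cite{BdGF} using divided powers for the Pontryagin product. We give a proof with Chern classes.

\begin{lem}\label{lem: Fourier}
If $n\rho$ is algebraic, then $n^i\ell^i/i!$ is algebraic for every $i$.
\end{lem}

\begin{proof}
Write $n\rho=[C]$ for a one-cycle $C$. By (\ref{leading term}) and the Riemann--Roch theorem, $\ch(\mathcal O_C)=n\rho+\chi(\mathcal O_C)[0]$. Subtracting a multiple of the structure sheaf of a point, we see that $n\rho$ is a Chern character. By (\ref{components}), so is $n\rho\circ\Four^{-1}=n\pi^{2g-1}$. Hence so is its transpose $n\pi^1$, and so is $n\pi^1\circ\Four=n\ell$. If $\ch(\xi)=n\ell$, then $c_i(\xi)=n^i\ell^i/i!$ by (\ref{Newton}).
\end{proof}

\begin{thm}\label{thm: main}
For an abelian variety $A$ and a prime $p$, the following are equivalent.
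\begin{enumerate}
\item All $\pi^i$ are $p$-algebraic.
\item All $\pi^i$ are algebraic modulo $p$.
\item Some self-correspondence acts as the identity on $H^1(A,\F_p)$ and as zero on $H^k(A,\F_p)$ for $2\leq k\leq p$.
\item The class $\rho$ is $p$-algebraic.
\item Every Hodge class in $H_2(\hat A\times A)$ is $p$-algebraic.
\item For some integer $n$ prime to $p$, multiplication by $n$ on $A$ factors through a product of Jacobians.
\end{enumerate}
If $A$ is principally polarized, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{6}
\item The minimal class $\gamma$ is $p$-algebraic.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear, and (3)$\Rightarrow$(4) is Corollary~\ref{cor: rho}.

Assume (4). By Lemma~\ref{lem: Fourier}, all classes $\ell^i/i!$ are $p$-algebraic. Since $\pi^i=(\pi^i\circ\Four)\circ(\Four^{-1}\circ\pi^i)$, we obtain (1) from (\ref{components}). Next, every Hodge class in $H_2(A)=H^{2g-2}(A)$ is the Fourier transform of a Hodge class in $H^2(\hat A)$. The latter is algebraic by the Lefschetz $(1,1)$-theorem, so the former is $p$-algebraic. This gives (7). The Poincar\'e class of the abelian variety $\hat A\times A$ is a sum of two pullbacks of $\ell$, so its divided powers are $p$-algebraic as well. The same argument then gives (5). Conversely, (5) implies (4), since $\rho$ is a Hodge class. Also, (7) implies (3) by (\ref{first projector}).

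It remains to treat (6). Assume (4), and write
$$n\rho=\sum_\nu n_\nu(f_\nu,h_\nu)_*[C_\nu],$$
where $n$ is prime to $p$, the $C_\nu$ are smooth projective curves, and $f_\nu:C_\nu\to\hat A$ and $h_\nu:C_\nu\to A$ are morphisms. As operators on $H^1(\hat A)$, we have $n\rho=\sum n_\nu h_{\nu*}f_\nu^*$. Composing with $\rho^{-1}$, we find that multiplication by $n$ on $H_1(A)$ factors through $\bigoplus H_1(C_\nu)$ by morphisms of Hodge structures. This is (6).

Finally, suppose $\iota:A\to J$ and $r:J\to A$ are homomorphisms with $r\iota=n$, where $J$ is a product of Jacobians and $n$ is prime to $p$. The first projector $\pi^1_J$ of $J$ is algebraic by (\ref{first projector}). Therefore $\iota^*\circ\pi_J^1\circ r^*=n\pi^1$ is algebraic, and (3) holds.
\end{proof}

\begin{cor}\label{cor: integral}
For an abelian variety $A$, the following are equivalent: $\pi^1$ is algebraic; all $\pi^i$ are algebraic; $A$ is a direct factor of a product of Jacobians.
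\end{cor}

\begin{proof}
A class is algebraic if and only if it is $p$-algebraic for every $p$. The integers $n$ for which multiplication by $n$ factors through a product of Jacobians form an ideal. Thus each of the three conditions says that the conditions of Theorem~\ref{thm: main} hold for every $p$.
\end{proof}

\begin{rem}
Let $Y$ be a smooth cubic threefold with intermediate Jacobian $JY$. Voisin \cite{Voisin17} proved that $CH_0(Y)$ is universally trivial if and only if the minimal class of $JY$ is algebraic. Twice this class is always algebraic, because $JY$ is a Prym variety. Hence $CH_0(Y)$ is universally trivial if and only if the K\"unneth projectors of $JY$ are algebraic modulo $2$.
\end{rem}

\section{Very general abelian varieties}\label{section: very general}

We use the following results.

\begin{thm}[Engel, de Gaay Fortman and Schreieder]\label{thm: EGS}
Let $A$ be a principally polarized abelian variety with minimal class $\gamma$.
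\begin{enumerate}
\item {\rm (\cite{EGS})} Suppose $A$ is very general of dimension at least $4$, or is the intermediate Jacobian of a very general cubic threefold. Then the class of every curve on $A$ lies in $2\Z\gamma$.
\item {\rm (\cite{EGS2})} Suppose $A$ is very general of dimension $6$. Then the class of every curve on $A$ lies in $6\Z\gamma$.
\end{enumerate}
\end{thm}

To pass from one dimension to another, we need a standard specialization argument.

\begin{lem}\label{lem: specialization}
Let $(A,\theta)$ be a very general principally polarized abelian variety, and let $(A',\theta')$ be an arbitrary one of the same dimension. For every self-correspondence $Z$ of $A$, there are a self-correspondence $Z'$ of $A'$ and an isomorphism of graded rings $H^*(A)\cong H^*(A')$ that carries $\theta$ to $\theta'$ and the action of $Z$ to that of $Z'$.
\end{lem}

\begin{proof}
Let $\mathcal A\to S$ be the universal family over the irreducible moduli space with symplectic level $3$ structure. Pairs of effective cycles on the fibers of $\mathcal A\times_S\mathcal A$ are parametrized by countably many irreducible varieties, each proper over $S$. We take $A$ outside the images of those that do not map onto $S$. Write $Z$ as a difference of effective cycles. The resulting pair lies on a parameter variety that maps onto $S$. Join it by a path to a point lying over $A'$. Cycle classes are locally constant along the path, so parallel transport gives the required isomorphism.
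\end{proof}

\begin{cor}\label{cor: failure}
The projector $\pi^1$ is not algebraic modulo $2$ for the abelian varieties in Theorem~\ref{thm: EGS}~(1). It is not algebraic modulo $3$ for a very general principally polarized abelian variety of dimension $g\geq6$.
\end{cor}

\begin{proof}
The first assertion, and the second for $g=6$, follow from Theorems~\ref{thm: main} and~\ref{thm: EGS}. Suppose the second fails for some $g>6$. By Lemma~\ref{lem: specialization}, $\pi^1$ is then algebraic modulo $3$ on $A'=B\times E^{g-6}$, where $B$ is very general of dimension $6$ and $E$ is an elliptic curve. Let $\iota:B\to A'$ and $q:A'\to B$ be the inclusion and the projection. Then $\iota^*\circ\pi^1\circ q^*$ is algebraic modulo $3$. But it is the first projector of $B$, a contradiction.
\end{proof}

\begin{thm}\label{thm: all sums}
Let $A$ be a very general principally polarized abelian variety of dimension $g$.
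\begin{enumerate}
\item If $g=4$, then $\pi^i$ is not algebraic modulo $2$ for $i\neq0,4,8$.
\item If $g\geq5$, then $\sum a_i\pi^i$ is algebraic modulo $2$ if and only if $a_1\equiv\cdots\equiv a_{2g-1}\pmod 2$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lambda_g\subset\F_2^{2g+1}$ be the space of sequences $a=(a_0,\dots,a_{2g})$ such that $\sum a_i\pi^i$ is algebraic modulo $2$ on $A$. By Lemma~\ref{lem: specialization}, the same sum is then algebraic modulo $2$ on every principally polarized abelian variety of dimension $g$. The space $\Lambda_g$ contains the sequences of $\pi^0$, of $\pi^{2g}$ and of the diagonal. This proves the ``if'' part of (2). The spaces $\Lambda_g$ have three further properties.
\begin{itemize}
\item[(a)] $\Lambda_g$ is closed under termwise products and under the reversal $(a_i)\mapsto(a_{2g-i})$. This follows by composing and transposing correspondences.
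\item[(b)] If $a\in\Lambda_g$, then $a'\in\Lambda_g$, where $a'_j:=\sum_i\binom ji a_i$. Indeed, let $\delta:A\to A\times A$ be the diagonal map. We have $m^*x=x\otimes1+1\otimes x$ for $x\in H^1(A)$, so the operator $\delta^*\circ(\pi^i\otimes1)\circ m^*$ is multiplication by $\binom ji$ on $H^j(A)$.
\item[(c)] If $a\in\Lambda_g$, then $(a_0,\dots,a_{2g-2})$ and $(a_2,\dots,a_{2g})$ lie in $\Lambda_{g-1}$. To see this, let $Z$ realize $a$ on $B\times E$, where $\dim B=g-1$ and $E$ is an elliptic curve. With $\iota$ and $q$ the inclusion of $B$ and the projection to $B$, the two sequences are realized by $\iota^*\circ Z\circ q^*$ and $q_*\circ Z\circ\iota_*$.
\end{itemize}

Let $a\in\Lambda_4$. If $a_1\neq a_2$, then after adding the diagonal if necessary, we have $a_1=1$ and $a_2=0$. This is condition (3) of Theorem~\ref{thm: main} for $p=2$, which contradicts Theorem~\ref{thm: EGS}~(1). Thus $a_1=a_2$, and by reversal $a_6=a_7$. We apply the last equality to $a'$. Since $a'_7-a'_6=\sum_i\binom 6{i-1}a_i$, every element of $\Lambda_4$ satisfies
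\begin{equation}\label{fourfold}
a_1=a_2,\qquad a_6=a_7,\qquad a_1+a_3+a_5+a_7=0.
\end{equation}
This proves (1).

Now let $a\in\Lambda_5$. Subtracting multiples of the diagonal and of $\pi^0$, we may assume that $a_0=a_1=0$. By (c) and (\ref{fourfold}),
\begin{equation}\label{fivefold}
(a_0,\dots,a_9)=(0,\,0,\,0,\,x,\,x,\,x+y,\,y,\,y,\,0,\,0)
\end{equation}
for some $x,y\in\F_2$. Consider the set of pairs $(x,y)$ that occur. Reversal, followed by a correction by a multiple of $\pi^0$, replaces $(x,y)$ with $(y,x)$. The operation in (b) preserves the condition $a_0=a_1=0$ and replaces $(x,y)$ with $(a'_3,a'_6)=(x,x+y)$. These two maps generate $GL_2(\F_2)$. So, if a nonzero pair occurs, then both $(1,0)$ and $(0,1)$ occur. The termwise product of the corresponding sequences has $a_0=a_1=a_3=a_6=0$ and $a_5=1$, contradicting (\ref{fivefold}). Hence $x=y=0$, which proves (2) for $g=5$.

For $g>5$, induction and (c) show that $a_i$ is constant for $1\leq i\leq 2g-3$ and also for $3\leq i\leq 2g-1$. These ranges overlap, and (2) follows.
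\end{proof}

\section{The motive $h^1$ revisited}\label{section: revisited}

We use contravariant Chow motives with integral coefficients. Kahn's functor $h^1_{\acute et}$ takes values in \'etale Chow motives and comes with a morphism $h^1_{\acute et}(A)\to h_{\acute et}(A)$ (\cite{Kahn}). The following corollary shows that this morphism does not lift to effective Chow motives in general, even for a single $A$ and without any requirement of functoriality.

\begin{cor}\label{cor: Kahn}
Suppose there are an effective Chow motive $M$ and a morphism $M\to h(A)$ that induces an isomorphism on $H^1(-,\Z)$ and zero on $H^k(-,\Z)$ for all $k\geq2$. Then $A$ is a direct factor of a product of Jacobians. In particular, no such morphism exists for the abelian varieties in Theorem~\ref{thm: EGS}.
\end{cor}

\begin{proof}
Write $M$ as a direct summand of $h(X)$ with $X$ smooth and projective. Let $\Gamma:h(X)\to M\to h(A)$ be the composition. The inverse of the given isomorphism is a morphism of Hodge structures $H^1(A)\to H^1(M)\subset H^1(X)$. By the theory of the Albanese variety, it equals $f^*$ for a morphism $f:X\to A$. The self-correspondence $\Gamma\circ f^*$ acts as the identity on $H^1(A)$ and as zero on $H^k(A)$ for $k\geq2$. Hence condition (3) of Theorem~\ref{thm: main} holds for every $p$, and Corollary~\ref{cor: integral} applies. The last assertion follows from condition (7).
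\end{proof}

The corollary says nothing about motives that have the cohomology of $h^1(A)$ but admit no such morphism to $h(A)$. We do not know whether those exist.

There is a similar statement for zero-cycles. For a finitely generated extension $L$ of $\C$, let $\mathrm{alb}_L:CH_0(A_L)\to A(L)$ be the summation map. By a \emph{functorial splitting} we mean a family of homomorphisms $s_L:A(L)\to CH_0(A_L)$ with $\mathrm{alb}_L\circ s_L=\mathrm{id}$ that is compatible with embeddings of fields over $\C$. For the Jacobian of a curve $C$, the maps $\mathrm{Pic}^0(C_L)\to CH_0(A_L)$ induced by an Abel--Jacobi embedding provide one.

\begin{cor}
A very general principally polarized abelian variety of dimension at least $4$ admits no functorial splitting.
\end{cor}

\begin{proof}
Suppose $s$ is such a splitting for $(A,\theta)$. Let $L=\C(A)$ and let $\eta\in A(L)$ be the generic point. Choose a self-correspondence $Z$ whose restriction over the generic point of the second factor is $s_L(\eta)$. The action of $Z$ on holomorphic forms depends only on this restriction. It is the identity on $H^{1,0}(A)$ because $\mathrm{alb}_L(s_L(\eta))=\eta$.

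The embedding $[2]^*:L\to L$ sends $\eta$ to $2\eta$. So $(1\times[2])^*Z$ and $2Z$ have the same generic restriction, and $[2]^*\circ Z=2Z$ on $H^{2,0}(A)$. Since $[2]^*=4$ there, $Z$ kills $H^{2,0}(A)$. Its image in $H^2(A)$ is therefore a Hodge structure of type $(1,1)$. As $A$ has Picard number one, we conclude that $Z$ acts as the identity on $H^1(A)$ and maps $H^2(A)$ into $\Z\theta$.

By Lemma~\ref{lem: specialization}, there is a self-correspondence $Z'$ with the same two properties on $B\times E^{g-4}$, where $(B,\theta_B)$ is a very general principally polarized fourfold and $E$ is an elliptic curve. The self-correspondence $W:=\iota^*\circ Z'\circ q^*$ of $B$ then has them too. By Poincar\'e duality, $W$ acts on $H^2(B)$ as
$$x\mapsto\Big(\int x\beta\Big)\theta_B$$
for an integral Hodge class $\beta\in H^6(B)$. Since $B$ is very general, $\beta$ is an integral multiple of the minimal class, and so $\int\theta_B\beta$ is divisible by $4$. It follows that $W\circ W$ acts as the identity on $H^1(B)$ and as zero on $H^2(B,\F_2)$. This contradicts Theorems~\ref{thm: main} and~\ref{thm: EGS}.
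\end{proof}

\end{document}
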